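\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\tikzset{vtx/.style={inner sep=1.1pt, outer sep=0pt, circle, fill, draw}}

\begin{document}

\title{Almost Congruent Triangles via Diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1975 Erd\H{o}s and Purdy asked how many triples of an $n$-point planar set can be almost congruent to a fixed equilateral triangle. Balogh, Clemen and Dumitrescu answered this question and obtained sharp bounds for every triangle $T$. Their proof depends on two computer-assisted flag algebra results and on the classification of planar $3$-distance sets.

We give a short, self-contained proof that needs neither. Using the fact that any two diameters of a planar set meet, we describe the point sets in which every pair belongs to a copy of $T$. Each bound then follows from a brief calculation. For all triangles outside four exceptional classes, the proof gives the exact answer for every $n$.
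\end{abstract}

\section{Introduction}
Let $T$ be a triangle with side lengths $a\le b\le c$. A \emph{copy} is a triple of points spanning a triangle congruent to $T$. For $\varepsilon>0$, a triangle is \emph{$\varepsilon$-congruent} to $T$ if it arises from a copy by moving each vertex a distance of at most $\varepsilon a$. Write $h(n,T,\varepsilon)$ for the largest number of such triangles spanned by $n$ points of the plane, and put
\[
h(n,T):=\min_{\varepsilon>0}h(n,T,\varepsilon),\qquad
s(n):=\left\lfloor \frac n3\right\rfloor\left\lfloor \frac{n+1}3\right\rfloor\left\lfloor \frac{n+2}3\right\rfloor .
\]
The problem of finding $h(n,T)$ for equilateral $T$ goes back to Erd\H{o}s and Purdy~\cite{EP}. It was solved by Balogh, Clemen and Dumitrescu~\cite{BCD}.

\begin{theo}[\cite{BCD}]\label{equilateral}
If $T$ is equilateral, then $h(n,T)=s(n)$ for all $n\ge1$.
\end{theo}

Their main result treats all triangles. The \emph{type} of a triangle is the list of its angles.

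\begin{theo}[\cite{BCD}]\label{main}
The following hold for all $n\geq 1$.
\begin{itemize}
\item[(a)] If $T$ has a right angle, then $h(n,T)\le \frac1{16}n^3$, with equality when $4\mid n$.
\item[(b)] If $T$ has type $(120^\circ,30^\circ,30^\circ)$, then $h(n,T)\le\frac4{81}n^3$, with equality when $9\mid n$.
\item[(c)] If $T$ has type $\left(\frac{720^\circ}7,\frac{360^\circ}7,\frac{180^\circ}7\right)$, then $h(n,T)\le\frac2{49}n^3$, with equality when $7\mid n$.
\item[(d)] If $T$ has type $(108^\circ,36^\circ,36^\circ)$ or $(72^\circ,72^\circ,36^\circ)$, then $h(n,T)\le\frac1{25}n^3$, with equality when $5\mid n$.
\item[(e)] For every other $T$ we have $h(n,T)\le\frac1{27}n^3$, with equality when $3\mid n$.
\end{itemize}
\end{theo}

We give an elementary proof of both theorems. In case (e) it shows slightly more, namely that $h(n,T)=s(n)$ for every $n$.

The remainder of this section reviews earlier work and the constructions, reduces the problem to exact copies, and deduces Theorem~\ref{equilateral}. Section~\ref{geometry} contains the geometric argument. Section~\ref{lagrange} optimizes weights on the few configurations that remain, and Section~\ref{final} derives Theorem~\ref{main}.

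\subsection{Related work}
The proof of Theorem~\ref{main} in~\cite{BCD} combines a study of five forbidden hypergraphs with several outside results. These are the description of planar $2$-distance sets by Erd\H{o}s and Kelly~\cite{EK}, Shinohara's classification of planar $3$-distance sets~\cite{Sh}, and two Tur\'an densities computed with flag algebras by Falgas-Ravry and Vaughan~\cite{FV}. Theorem~\ref{equilateral} is derived there from Bollob\'as's theorem on cancellative hypergraphs~\cite{Bo}. None of these is used below.

From~\cite{BCD} we take the constructions, the idea of passing to weighted sets in which every pair lies in a copy, and the observation that the points extending a given pair to a copy are vertices of a rectangle. The weight-shifting and Lagrangian arguments are standard and go back to Motzkin and Straus~\cite{MS} and Frankl and R\"odl~\cite{FR}. The Lagrangians $4/81$ and $1/25$ are also known, see~\cite{BT}. We prove all of these facts where they are needed.

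The new ingredient is the direct proof of Theorem~\ref{structure}. Its tools are classical. The fact that diameters meet underlies the theorem of Hopf and Pannwitz~\cite{HP}, and comparing the diagonals of a quadrilateral with its sides is a familiar device in the study of convex polygons with few distances, see Altman~\cite{Al} and Fishburn~\cite{Fi}. These tools work quickly here because all points but at most one turn out to be endpoints of diameters.

\subsection{Constructions}\label{constructions}
For a finite set $P\subseteq\mathbb R^2$ with nonnegative weights $\mathbf x=(x_p)_{p\in P}$, let
\[
\lambda_P(\mathbf x):=\sum_{\text{copies }\{p,q,r\}\subseteq P}x_px_qx_r .
\]
Suppose that the weights are integers with sum $n$. Replacing each $p$ by $x_p$ points very close to it shows that $h(n,T)\ge\lambda_P(\mathbf x)$. The following choices, scaled to fit $T$, give all the lower bounds.
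\begin{itemize}
\item[(a)] A rectangle contains $4$ copies. Weights $n/4$ give $n^3/16$.
\item[(b)] An equilateral triangle with its center contains $3$ copies. Weight $n/3$ at the center and $2n/9$ at each vertex gives $4n^3/81$.
\item[(c)] A regular heptagon contains $14$ copies, namely $\{i,i+1,i+3\}$ and $\{i,i-1,i-3\}$ for $i\in\mathbb Z_7$. Weights $n/7$ give $2n^3/49$.
\item[(d)] A regular pentagon contains $5$ copies. Weights $n/5$ give $n^3/25$.
\item[(e)] A single copy, with weights as equal as possible, gives $s(n)$ for any $T$.
\end{itemize}

\subsection{A warm-up: Proof of Theorem~\ref{equilateral}}
Call a finite planar set $P$ \emph{covered} if $|P|\ge3$ and every pair of its points belongs to a copy contained in $P$. The \emph{support} of $\mathbf x$ is the set of points of positive weight.

\begin{lemma}\label{merge}
Suppose that $\lambda_P(\mathbf x)>0$ and that the support of $\mathbf x$ is not covered. Then the whole weight of some point of the support can be moved to another point of the support without decreasing $\lambda_P$.
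\end{lemma}
\begin{proof}
Take a pair $pq$ in the support that belongs to no copy within the support. With the other weights fixed, $\lambda_P$ is an affine function of $(x_p,x_q)$. Give the weight $x_p+x_q$ to a point with the larger coefficient.
\end{proof}

\begin{lemma}\label{reduction}
For $n\ge3$ there is a covered set $P$ with positive integer weights $\mathbf x$ of sum $n$ such that $h(n,T)\le\lambda_P(\mathbf x)$.
\end{lemma}
\begin{proof}
For each $j\ge1$ choose $n$ labeled points spanning at least $h(n,T)$ triangles that are $(1/j)$-congruent to $T$. Along a subsequence, these triangles form one and the same hypergraph $H$ on the labels. Points in a common edge are at distance at most $3c$. Hence, translating each connected component of $H$ separately and allowing points to coincide, we may keep all points within distance $3cn$ of the origin. Along a further subsequence all $n$ points converge, and every edge of $H$ converges to a copy.

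Let $P$ be the set of limits, and let $x_p$ count the labels with limit $p$. At most $x_px_qx_r$ edges converge to the copy $pqr$, so $\lambda_P(\mathbf x)\ge h(n,T)>0$. Now apply Lemma~\ref{merge} until the support is covered, and discard the points of weight zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equilateral}]
We may assume $n\ge3$. The plane has no four pairwise equidistant points, so the set $P$ in Lemma~\ref{reduction} is a single copy. The largest product of three positive integers with sum $n$ is $s(n)$. Thus $h(n,T)\le s(n)$, and construction (e) gives equality.
\end{proof}

\section{Covered Sets}\label{geometry}
The same argument applies to any $T$ that has no covered set of more than three points. The next theorem identifies the exceptions.

\begin{theo}\label{structure}
If $P$ is covered and $|P|\ge4$, then one of the following holds.
\begin{itemize}
\item[(a)] $P$ lies on a circle of diameter $c$.
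\item[(b)] $P$ consists of an equilateral triangle of side $c$ and its center.
\item[(c)] $P$ consists of six or seven vertices of a regular heptagon, and $a<b<c$.
\item[(d)] $P$ is the vertex set of a regular pentagon.
\end{itemize}
In each case, $T$ is as in the part of Theorem~\ref{main} with the same letter.
\end{theo}

The last assertion is immediate from the list, because $P$ contains a copy. For the rest of this section, fix a covered set $P$ with $|P|\ge4$.

\subsection{Elementary geometry}
Every distance in $P$ equals $a$, $b$ or $c$. Call a pair \emph{long} if its length is $c$, that is, if it is a diameter of $P$, and \emph{short} otherwise. Let $Q$ be the set of points that belong to a long pair. If $pq$ is long, then the disk of radius $c$ about $q$ contains $P$ and has $p$ on its boundary. Hence $Q$ is in strictly convex position. We regard it as a convex polygon $p_0p_1\dots p_{k-1}$, with indices modulo $k$.

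Every copy contains a long pair, so it has at most one point outside $Q$. As any two points of $P$ share a copy, \emph{at most one point of $P$ lies outside $Q$}. If there is such a point, we call it $z$, and we say that $z$ \emph{completes} a pair $pq$ if $zpq$ is a copy. All pairs at $z$ are short, so the existence of $z$ forces $b<c$. Moreover:
\begin{itemize}
\item[(Z1)] If $z$ completes $pq$, then $pq$ is long and $\{|zp|,|zq|\}=\{a,b\}$. Thus, if $z$ completes both $pq$ and $pr$, then $|zq|=|zr|$, and if it completes all three sides of a triangle, then $a=b$.
\item[(Z2)] A pair of $Q$ that lies in no copy within $Q$ is completed by $z$. In particular, every short pair of $Q$ lies in a copy within $Q$.
\item[(Z3)] If $z$ exists, it completes some pair at each $p\in Q$, since $zp$ lies in a copy.
\end{itemize}

\begin{lemma}\label{quadrilateral}
Let $p,q,r,s$ be four vertices of $Q$ in cyclic order, in either direction. If $rs$ is long, then $|pq|<|pr|$. In particular, any two long segments meet.
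\end{lemma}
\begin{proof}
The triangle inequality at the crossing point of $pr$ and $qs$ gives $|pq|+|rs|<|pr|+|qs|$, and $|qs|\le c=|rs|$.
\end{proof}

Call the vertex $p_i$ \emph{flat} if $a<b<c$ and
\[
|p_{i-1}p_i|=|p_ip_{i+1}|=a,\qquad |p_{i-1}p_{i+1}|=b .
\]
The following lemma is the key to the proof.

\begin{lemma}\label{diagonal}
Every short diagonal of $Q$ joins the two neighbors of a flat vertex.
\end{lemma}
\begin{proof}
Let $pr$ be a short diagonal, and choose long pairs $pp'$ and $rr'$. These segments meet, so $p'$ and $r'$ lie on the same side of the line $pr$. Let $q$ be any vertex on the other side. Lemma~\ref{quadrilateral}, applied to $p,q,r,r'$ and to $r,q,p,p'$, gives
\[
|pq|,\,|qr|<|pr|<c .
\]
Only three distances are available, so $|pq|=|qr|=a$ and $|pr|=b$. Only one point on that side of the line is at distance $a$ from both $p$ and $r$. Hence $q$ is the only vertex there, and it is flat.
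\end{proof}

\subsection{Determining the covered sets}

\begin{lemma}\label{flat}
If $Q$ has a flat vertex, then $Q$ is a regular hexagon or consists of six or seven vertices of a regular heptagon.
\end{lemma}
\begin{proof}
Here $a<b<c$. We first observe:
\begin{equation}\label{three}
\text{if } |p_{i-1}p_i|=|p_ip_{i+1}|=|p_{i+1}p_{i+2}|=a, \text{ then $p_{i-1}$ or $p_{i+2}$ is flat.}
\end{equation}
Indeed, (Z2) gives a copy $p_ip_{i+1}w$ in $Q$, say with $|p_iw|=b$ and $|p_{i+1}w|=c$. Then $p_iw$ is a short diagonal and $w\ne p_{i+2}$, so $p_{i-1}$ is flat by Lemma~\ref{diagonal}.

Let $p_1$ be flat. By (Z2) there is a copy $p_0p_2w$ in $Q$, and $w\neq p_1$. Its side of length $a$ is a side of $Q$ by Lemma~\ref{diagonal}, so by symmetry we may assume $|p_2p_3|=a$. By \eqref{three}, $p_0$ or $p_3$ is flat. If $p_0$ is flat, then by \eqref{three} again so is $p_{-1}$ or $p_2$. In all cases two flat vertices are two steps apart, and we relabel so that \emph{$p_1$ and $p_3$ are flat}.

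Now $p_2$ forms short pairs with $p_0,p_1,p_3,p_4$. It also belongs to a long pair, so $k\ge6$. By Lemma~\ref{diagonal}, $p_0p_3$ and $p_1p_4$ are long. There are two cases, shown in Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {0,...,5}{
 \coordinate (h\i) at (210-60*\i:1.3);
 \node[vtx] at (h\i) {};
 \node at (210-60*\i:1.62) {$p_{\i}$};}
\draw (h0)--(h1)--(h2)--(h3)--(h4)--(h5)--(h0);
\draw[dashed] (h0)--(h2)--(h4)--(h0);
\draw[very thick] (h0)--(h3) (h1)--(h4);
\begin{scope}[xshift=6cm]
\foreach \i in {0,...,6}{
 \coordinate (g\i) at (192.857-51.4286*\i:1.3);
 \node[vtx] at (g\i) {};}
\foreach \i in {0,...,4}{\node at (192.857-51.4286*\i:1.62) {$p_{\i}$};}
\draw (g0)--(g1)--(g2)--(g3)--(g4);
\draw[dashed] (g0)--(g2)--(g4);
\draw[very thick] (g3)--(g0)--(g4)--(g1);
\end{scope}
\end{tikzpicture}
\caption{The two cases of Lemma~\ref{flat}. Thin, dashed and thick segments have lengths $a$, $b$, $c$.}
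\label{fig}
\end{figure}

\smallskip
{\bf Case:} $p_0p_4$ is short.\\
By Lemma~\ref{diagonal}, $k=6$ and $p_5$ is flat. So $Q$ is the equilateral triangle $p_0p_2p_4$ with congruent isosceles triangles erected on its sides, and by symmetry $p_1p_3p_5$ is equilateral as well. Suppose that its sides are long. Then $p_2$ is the only vertex forming short pairs with both $p_1$ and $p_3$, and $p_1p_2p_3$ is not a copy. By (Z2), $z$ completes $p_1p_3$, and likewise $p_3p_5$ and $p_5p_1$. This gives $a=b$ by (Z1), a contradiction. Hence these three diagonals are short, all six vertices are flat, and $Q$ is regular.

\smallskip
{\bf Case:} $p_0p_4$ is long.\\
The diagonal $p_1p_3$ misses $p_0p_4$, so it is short and $p_2$ is flat. The convex path $p_0\dots p_4$ thus has equal sides and equal angles. Its vertices therefore follow each other along a circle in equal arcs $\theta$, where $4\theta<360^\circ$. From $|p_0p_3|=|p_0p_4|$ we get $3\theta+4\theta=360^\circ$. So $p_0,\dots,p_4$ are consecutive vertices of a regular heptagon, whose circumradius is less than $c$.

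Let $q$ be any other vertex of $Q$. By Lemma~\ref{diagonal}, $qp_2$ is long. As the circle through $p_1,p_2,p_3$ does not have radius $c$, one of $qp_1$ and $qp_3$ is short, say $qp_3$. Then $q=p_5$ and $p_4$ is flat, so $q$ is the next vertex of the heptagon.
\end{proof}

\begin{lemma}\label{five}
If $k\ge5$ and $Q$ has no flat vertex, then $Q$ is a regular pentagon with side $a$.
\end{lemma}
\begin{proof}
All diagonals are long by Lemma~\ref{diagonal}. Hence $k=5$, since otherwise the diagonals $p_0p_2$ and $p_3p_5$ would be disjoint. Each side misses a diagonal and is therefore short. If $a=b$ or $b=c$, then all sides have length $a$, and $Q$ is regular.

Suppose that $a<b<c$. By (Z2), each side is adjacent to a side of the other short length, so no three consecutive sides are equal. Read from a suitable vertex, the five lengths are then $a,b,a,b,a$ or $b,a,b,a,b$. Three consecutive sides of lengths $s,t,s$ span an isosceles trapezoid whose fourth side and diagonals are long, so $c^2=s^2+tc$ by Ptolemy's theorem. Thus $a^2+bc=b^2+ac$, which gives $c=a+b$, a contradiction.
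\end{proof}

\begin{lemma}\label{four}
If $k=4$, then $P$ lies on a circle of diameter $c$.
\end{lemma}
\begin{proof}
Both diagonals are long, by Lemmas~\ref{diagonal} and~\ref{flat}. Every triple in $Q$ has the form $p_{i-1}p_ip_{i+1}$. Call $p_i$ \emph{good} if this triple is a copy, that is, if the two sides at $p_i$ have lengths $a$ and $b$.

Two triples contain only five of the six pairs of $Q$. So if $P=Q$, then at least three vertices are good, and the sides are $a,b,a,b$ in this order. Then $Q$ is a parallelogram with equal diagonals, hence a rectangle, and we are done.

Assume now that $z$ exists, so that $b<c$. The only long pair at a good vertex is its diagonal. By (Z3), \emph{$z$ completes the diagonal at every good vertex}.

\smallskip
{\bf Case:} Two opposite vertices, say $p_1$ and $p_3$, are good.\\
All four sides are short, so $z$ completes both diagonals by (Z3). Each of $p_1,p_3,z$ forms a copy with $p_0p_2$. The points with this property are related by the reflections in the line $p_0p_2$ and in its perpendicular bisector, so $p_1,p_3,z$ are three vertices of a rectangle. They form a copy, so $T$ has a right angle. By Thales' theorem, $P$ lies on the circle with diameter $p_0p_2$.

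\smallskip
{\bf Case:} No two opposite vertices are both good.\\
We show that this is impossible. There are two adjacent vertices that are not good, say $p_0$ and $p_3$. By (Z2), $z$ completes $p_0p_3$. This side is therefore long, and the opposite side $p_1p_2$ is short. By (Z2) and symmetry, we may assume that $p_1$ is good. Then $z$ also completes $p_1p_3$, and $|zp_0|=|zp_1|$ by (Z1).

If $p_2$ is not good, then $z$ completes $p_2p_3$ too. By (Z1), the three points $p_0,p_1,p_2$ then lie both on a circle about $z$ and on a circle about $p_3$, which is absurd.

If $p_2$ is good, then $z$ completes $p_0p_2$, so $|zp_2|=|zp_3|$. Also $|p_0p_1|=|p_2p_3|$, so $Q$ is an isosceles trapezoid with unequal bases $p_1p_2$ and $p_0p_3$. The point $z$ lies on the perpendicular bisectors of both legs and is therefore the circumcenter. By (Z1), the circumradius equals both $a$ and $b$. Each of the three short sides then subtends $60^\circ$ at $z$, whence $c=|p_0p_3|=2a=a+b$, a contradiction.
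\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
We have $k\ge|P|-1\ge3$. If $k=3$, then $z$ exists and $b<c$. The triangle $Q$ has at least two long sides, so it is not a copy, and $z$ completes all three of its sides. By (Z1), $Q$ is equilateral with side $c$ and center $z$, which is (b). If $k=4$, then (a) holds by Lemma~\ref{four}.

Let $k\ge5$. By Lemmas~\ref{flat} and~\ref{five}, $Q$ lies on a circle, say of radius $R$. If $z$ existed, three vertices of $Q$ would be at the same distance, $a$ or $b$, from $z$. So $z$ would be the center, and (Z3) and (Z1) would give $a=b=R$. But $a<b$ in Lemma~\ref{flat}, and $a\ne R$ in Lemma~\ref{five}. Hence $P=Q$. The hexagon gives (a), the heptagon (c), and the pentagon (d).
\end{proof}

\section{Lagrangian Method}\label{lagrange}
The \emph{Lagrangian} $\lambda(P)$ of a finite planar set $P$ is the maximum of $\lambda_P(\mathbf x)$ over nonnegative weights of sum $1$.

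\begin{lemma}\label{values}
Let $T$ be as in part (a), (b), (c) or (d) of Theorem~\ref{main}. Then the Lagrangian of every finite planar set is at most $\frac1{16}$, $\frac4{81}$, $\frac2{49}$ or $\frac1{25}$, respectively.
\end{lemma}
\begin{proof}
Let $\lambda$ be the Lagrangian of the given set; we may assume $\lambda>0$. Choose optimal weights $\mathbf x$ whose support $P$ is as small as possible, and put $m=|P|$. By Lemma~\ref{merge}, $P$ is covered. If $m=3$, then $\lambda\le\frac1{27}$, which is below all four bounds. Otherwise Theorem~\ref{structure} applies. The four classes of triangles are disjoint, so $P$ is as in the case of that theorem corresponding to $T$.

\smallskip\noindent
(a) Every copy consists of an antipodal pair of the circle and one more point. The antipodal pairs in $P$ are disjoint. If $y_1,y_2,\dots$ are their total weights, then
\[
\lambda\le\sum_i\frac{y_i^2}4(1-y_i)\le\sum_i\frac{y_i}{16}\le\frac1{16}.
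\]

\noindent
(b) Every copy contains the center. If its weight is $t$, then $\lambda\le t(1-t)^2/3\le\frac4{81}$.

\smallskip
For the other two cases, note that the $m$ partial derivatives of $\lambda_P$ at $\mathbf x$ are equal, since $\mathbf x$ is optimal and positive on $P$. Their common value is $3\lambda$, because $\sum_p x_p\,\partial\lambda_P/\partial x_p=3\lambda$. Adding them up gives
\begin{equation}\label{sum}
3m\lambda=\sum_{\{p,q\}\subseteq P}d(pq)\,x_px_q ,
\end{equation}
where $d(pq)$ counts the copies in $P$ that contain $pq$. Suppose that $d=1$ on the $m$ edges of a $2$-regular graph $G$ with vertex set $P$, and $d=2$ on all other pairs. Then \eqref{sum} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{cycle}
3m\lambda=1-\sum_{p}x_p^2-\sum_{pq\in G}x_px_q=1-\frac12\sum_{pq\in G}(x_p+x_q)^2\le1-\frac2m .
\end{equation}

\noindent
(c) In the full heptagon every pair lies in exactly two copies. So for $m=7$, equation \eqref{sum} gives $21\lambda=1-\sum_p x_p^2\le\frac67$, that is, $\lambda\le\frac2{49}$. If one vertex is missing, then the pairs that form a copy with it make up a $2$-regular graph on $P$, and each of them loses one copy. Hence \eqref{cycle} applies with $m=6$ and gives $\lambda\le\frac1{27}<\frac2{49}$.

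\smallskip\noindent
(d) The five copies are the rotations of one isosceles triangle. So $d=1$ on the sides of the pentagon and $d=2$ on its diagonals, or the other way round. Now \eqref{cycle} with $m=5$ gives $\lambda\le\frac1{25}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}
Section~\ref{constructions} supplies the lower bounds. For the upper bounds we may assume $n\ge3$. Take $P$ and $\mathbf x$ from Lemma~\ref{reduction}. Then
\[
h(n,T)\le\lambda_P(\mathbf x)=n^3\lambda_P(\mathbf x/n)\le n^3\lambda(P),
\]
and parts (a)--(d) follow from Lemma~\ref{values}. In case (e), Theorem~\ref{structure} shows that $P$ is a single copy, so $h(n,T)=s(n)$ exactly as in the proof of Theorem~\ref{equilateral}. Finally, $s(n)\le n^3/27$, with equality when $3\mid n$. \qed

\end{document}
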